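\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[margin=1cm,font=small]{caption}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hval}{\widehat{\mathrm{val}}}
\newcommand{\opt}{\mathrm{OPT}}

\title{The approximation threshold of\\ metric maximum quadratic assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric maximum quadratic assignment is a common generalization of many classical problems that ask to spread objects apart. We are given $n$ items, a nonnegative weight for each pair of items, and a metric space with $n$ points. The task is to place the items on distinct points so that the weighted sum of their distances is as large as possible. Special cases include max-sum dispersion, the metric maximum traveling salesman problem, and maximum cut with given part sizes. To our knowledge, the best approximation ratio so far is $(\mathrm e-1)/(2\mathrm e)\approx 0.316$, obtained by Nagarajan and Sviridenko in 2009.

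We show that the approximation threshold of this problem is $1/2$. For every $\epsilon>0$ there is a deterministic polynomial time algorithm with ratio $1/2-\epsilon$, and achieving the ratio $1/2+\epsilon$ is NP-hard. The algorithm builds on the decomposition into a main cluster and outliers that Cevallos, Eisenbrand and Morell used for diversity maximization.

More generally, if the distances are raised to a fixed power $q\geq1$, then the threshold is $2^{-q}$.
\end{abstract}

\section{Introduction}

An instance of \emph{metric maximum quadratic assignment} (metric Max-QAP) consists of a set $I$ of $n$ \emph{items}, a weight $w_{ij}=w_{ji}\geq 0$ for each pair of distinct items, and an $n$-point metric space $(X,d)$. For a constant $q\geq 1$, the goal is to find an \emph{assignment}, that is, a bijection $\pi:I\to X$, that maximizes
\[
 \val(\pi):=\sum_{\{i,j\}\in\binom I2} w_{ij}\, d^q\big(\pi(i),\pi(j)\big).
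\]
We write $\opt$ for the maximum and call $q=1$ the \emph{standard} case. Distinct points may be at distance zero. An instance with fewer items than points is completed with items whose weights are all zero.

Quadratic assignment goes back to Koopmans and Beckmann~\cite{KB}. The minimization version has no constant-factor approximation unless $\mathrm P=\mathrm{NP}$, even for metrics~\cite{Que}. The metric maximization version does have one, and it contains several problems that have been studied on their own.
\begin{itemize}
 \item \emph{Remote-clique}, or max-sum dispersion: the weights describe a clique on $k$ of the items.
 \item \emph{Maximum clustering with given sizes}: the weights describe a disjoint union of cliques.
 \item \emph{Metric maximum TSP}: the weights describe a Hamiltonian cycle.
 \item \emph{Maximum cut with given part sizes}: the weights are arbitrary, and the points occupy two locations.
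\end{itemize}

For the standard problem, Arkin, Hassin and Sviridenko~\cite{AHS} achieved the ratio $1/4$. Nagarajan and Sviridenko~\cite{NS} raised it to $(\mathrm e-1)/(2\mathrm e)$, and we know of no later improvement. On the other hand, no constant above $1/2$ is achievable for remote-clique if the planted clique problem is hard~\cite{BLY}. These results leave open whether arbitrary weights are harder to approximate than a single clique. We close this gap.

\subsection*{Contributions of this paper}

Fix $q\geq 1$. The following results are compared with earlier ones in Table~\ref{tab}.
\begin{enumerate}
 \item We give a deterministic algorithm for metric Max-QAP with ratio $(1-\epsilon)2^{-q}$. Its running time is $2^{O(\epsilon^{-3}\log(1/\epsilon))}$ times a fixed polynomial in the input size. It rests on two results.
 \begin{enumerate}
  \item After constantly many \emph{outliers} are removed, the remaining \emph{main cluster} can be rounded with little loss. An exchange argument leaves only constantly many candidate items for the outliers.
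  \item The weight of a minimum star is a concave function of a distribution on the points, and it yields a linear relaxation for the main cluster. Pairing up the rows of a fractional solution greedily, and averaging each pair, turns the whole value of this relaxation into expected distance.
 \end{enumerate}
 \item We prove that the ratio $2^{-q}+\epsilon$ is NP-hard to achieve, even with weights in $\{0,1\}$ and distances in $\{1,2\}$.
\end{enumerate}
Thus, unless $\mathrm P=\mathrm{NP}$, the supremum of the ratios achievable in polynomial time is $2^{-q}$. We do not decide whether the supremum is attained.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcccc@{}}
\toprule
 & \multicolumn{2}{c}{\textbf{Earlier results}} & \multicolumn{2}{c}{\textbf{This paper}}\\
\textbf{Problem} & Ratio & Hardness & Ratio & NP-hardness\\
\midrule
Metric Max-QAP, $q=1$ & $0.316$ \cite{NS} & $\frac12+\epsilon$ $\dagger$ \cite{BLY} & $\frac12-\epsilon$ & $\frac12+\epsilon$\\[3pt]
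Metric Max-QAP, $q>1$ & -- & $2^{-q}+\epsilon$ $\dagger$ \cite{CEM} & $2^{-q}-\epsilon$ & $2^{-q}+\epsilon$\\[3pt]
Clustering with given sizes & $0.353$ \cite{HR02} & $\frac12+\epsilon$ $\dagger$ \cite{BLY} & $\frac12-\epsilon$ & --\\
\bottomrule
\end{tabular}
\caption{Bounds for general metrics. The new ones come from Theorems~\ref{thm:main} and~\ref{thm:hard}. Entries marked $\dagger$ are inherited from remote-clique and rely on the planted clique assumption. See Remark~\ref{rem:MMS} for randomized reductions.}
\label{tab}
\end{table}

\subsection*{Related work}

Our starting point is the work of Cevallos, Eisenbrand and Morell~\cite{CEM} on remote-clique, remote-star and remote-bipartition in doubling metrics. They measure an instance against a minimum weight star and split it into a main cluster and outliers. An exchange argument determines what happens to the outliers. Only the cluster is rounded, and its small diameter allows the error to be charged to the optimum. We follow this plan, as well as their treatment of powers of distances. Two things change in our setting. Items are no longer interchangeable, so the exchange argument must tell us \emph{which} items go to the outliers. Moreover, a general metric has no small grid, so we round the cluster through a linear program built from stars.

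The closest algorithms are those of~\cite{AHS,NS}. They place the items on a greedy matching of the metric and orient each matching edge at random. Greedy matchings were used for dispersion earlier by Hassin, Rubinstein and Tamir~\cite{HRT}. The random orientation costs a factor $1/2$. Deciding which items go to which matching edge is a generalization of maximum vertex coverage, and it costs a further factor $1-1/\mathrm e$ in~\cite{NS}. We use the same construction, and the same upper bound on distances, for the outliers only. There the coverage problem has constant size once we restrict attention to items of large degree, a device known from parameterized approximation of vertex coverage~\cite{Marx,Man}. The main new step is to run the greedy matching a second time, on the rows of a fractional assignment. This avoids the second loss altogether. For two locations, our linear program is essentially the one of Ageev and Sviridenko~\cite{AS} for maximum cut with given part sizes.

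\begin{remark}\label{rem:MMS}
Without the triangle inequality, Makarychev, Manokaran and Sviridenko~\cite{MMS} gave an $O(\sqrt n)$-factor algorithm and proved superconstant hardness by a randomized reduction from label cover. Our hardness proof reads their construction as a metric with distances one and two. Our contribution there is to make the reduction deterministic for every constant gap.
\end{remark}

\subsection*{Further related results and implications}

The ratio $1/2$ was already known for remote-clique~\cite{HRT,BG}. Metric maximum TSP has a $7/8$-approximation~\cite{KM}, an approximation scheme in doubling metrics~\cite{She}, and an exact polynomial time algorithm for every fixed polyhedral norm~\cite{BFJ}. With arbitrary weights, bounded dimension does not lead to an approximation scheme unless $\mathrm P=\mathrm{NP}$, because maximum cut needs only two locations.

For maximum clustering with given sizes, Hassin and Rubinstein obtained the ratio $1/(2\sqrt2)$ in general~\cite{HR02}, and $1/2-3/k$ when all clusters have at least $k$ elements~\cite{HR06}. Our result needs no condition on the sizes. In addition, the running time in Theorem~\ref{thm:main} remains polynomial if $\epsilon$ tends to zero slowly with $n$.

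\begin{corollary}
Standard metric Max-QAP, and in particular metric maximum clustering with arbitrary given sizes, has a deterministic polynomial time algorithm with ratio
\[
 \frac12-O\Big(\Big(\frac{\log\log n}{\log n}\Big)^{1/3}\Big).
\]
\end{corollary}

\subparagraph*{Organization of the paper.}
Section~\ref{s:prelim} introduces the star value of a distribution. The algorithm and its analysis are in Section~\ref{s:alg} (Theorem~\ref{thm:main}), and the matching lower bound is in Section~\ref{s:hard} (Theorem~\ref{thm:hard}). Two derandomization arguments appear in Appendix~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

Write $\rho(u,v):=d^q(u,v)$ and $\alpha:=2^{-q}$. By the convexity of $t\mapsto t^q$ and the triangle inequality,
\begin{equation}\label{eq:triangle}
 \frac{\rho(u,z)+\rho(v,z)}2\;\geq\;\alpha\,\rho(u,v)\qquad\text{for all }u,v,z\in X.
\end{equation}
Apart from~\eqref{eq:triangle}, the algorithm uses only that $\rho$ is symmetric, nonnegative and zero on the diagonal. We assume that $\alpha$, the weights and the values of $\rho$ are given as rational numbers. If $\alpha$ or some distances are irrational, we round $\rho$ down with relative error at most $\epsilon$ and replace $\alpha$ by a rational in $[(1-2\epsilon)\alpha,(1-\epsilon)\alpha]$. This preserves~\eqref{eq:triangle} and changes the final guarantee by a factor $1-O(\epsilon)$.

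The \emph{degree} of an item is $\deg(i):=\sum_{j\neq i}w_{ij}$. We regard probability distributions on $X$ as vectors, and $\one_u$ is the distribution concentrated at $u$. For distributions $x,y$ and a point $z$, let
\[
 \rho(x,z):=\sum_{u\in X}x(u)\rho(u,z)
 \qquad\text{and}\qquad
 \rho(x,y):=\sum_{u,v\in X}x(u)y(v)\rho(u,v).
\]
The \emph{star value} of $x$ is
\[
 \st(x):=\min_{z\in X}\rho(x,z).
\]
This is a fractional form of the remote-star function, with the center allowed to lie anywhere in $X$.

\begin{lemma}\label{lem:star}
The function $\st$ is nonnegative and concave. For all points $u,v$ and distributions $x,y$,
\begin{align}
 \st\big(\tfrac12(\one_u+\one_v)\big)&\geq\alpha\,\rho(u,v),\label{eq:pair}\\
 \rho(x,y)&\geq\max\{\st(x),\st(y)\}.\label{eq:oblivious}
\end{align}
\end{lemma}

\begin{proof}
The function $\st$ is a minimum of linear functions with nonnegative coefficients. Inequality~\eqref{eq:pair} restates~\eqref{eq:triangle}. Finally, $\rho(x,y)=\sum_z y(z)\rho(x,z)\geq\st(x)$, and the same holds with $x$ and $y$ exchanged.
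\end{proof}

Inequality~\eqref{eq:oblivious} is the reason to work with stars. An item placed according to $x$ earns $\st(x)$ per unit of weight in expectation, wherever the other items go, provided they are placed independently of it.

\section{An algorithm that reaches the threshold}\label{s:alg}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
Fix $q\geq1$. For every $\epsilon\in(0,1/2]$, a deterministic algorithm computes an assignment of value at least $(1-\epsilon)2^{-q}\cdot\opt$. Its running time is $2^{O(\epsilon^{-3}\log(1/\epsilon))}$ times a polynomial in the input size.
\end{theorem}

We use the parameters
\[
 \delta:=\frac1{\lceil 3/\epsilon\rceil},\qquad
 m:=\frac{16}{\delta^2},\qquad
 h:=\frac{2m}{\delta},\qquad
 H:=h+\frac{2h}{\delta}.
\]
The last three are integers, and $h$ is even. If $n<h+m$, we can try all assignments within the stated time. So we assume $n\geq h+m$.

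The plan is to divide the points fractionally into $n$ \emph{slots}, each a distribution of large star value, and to give each item one slot. Slots cannot be sampled independently, since two items might then land on the same point. They can be sampled almost independently if they come in groups of at least $m$ identical ones. Forming such groups costs the contribution of the first $O(m)$ slots involved, which could be most of the optimum if a few points lie far away. We therefore treat these points separately.

\subsection{Key structural result}

Let $\{p_1,p_2\}$ be a pair of distinct points that maximizes $\rho$. Let $\{p_3,p_4\}$ be such a pair among the remaining points, and continue up to $\{p_{h-1},p_h\}$. These $h$ points are the \emph{outliers}. The remaining points, numbered $p_{h+1},\dots,p_n$ in any order, form the \emph{main cluster} $B$. For $t\leq h$, let $\ell_t$ be the value of $\rho$ on the pair that contains $p_t$. The greedy choice gives $\ell_1\geq\dots\geq\ell_h$ and
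\begin{equation}\label{eq:diameter}
 \rho(u,v)\leq\ell_t\qquad\text{for all }t\leq h\text{ and }u,v\in\{p_t,\dots,p_n\}.
\end{equation}
In particular, $\rho$ is at most $\ell_h$ inside $B$.

We now round up all distances that involve an outlier. For $t<t'$, define
\[
 \hat\rho(p_t,p_{t'})=\hat\rho(p_{t'},p_t):=
 \begin{cases}
  \ell_t&\text{if }t\leq h,\\
  \rho(p_t,p_{t'})&\text{if }t>h.
 \end{cases}
\]
Let $\hval(\pi):=\sum_{\{i,j\}}w_{ij}\,\hat\rho(\pi(i),\pi(j))$. By~\eqref{eq:diameter}, every assignment satisfies $\hval(\pi)\geq\val(\pi)$. Call the $\min\{H,n\}$ items of largest degree \emph{heavy}, breaking ties arbitrarily.

\begin{theorem}\label{thm:structure}
There is an assignment $\pi^\circ$ that places a heavy item on every outlier and satisfies $\hval(\pi^\circ)\geq(1-\delta)\opt$.
\end{theorem}

\begin{proof}
Let $\pi$ be any assignment that places a non-heavy item $i$ on an outlier $p_t$. Then $n>H$, and at least $H-h$ heavy items lie in $B$. For an item $g$, let
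\[
 C(g):=\sum_{j\neq g}w_{gj}\,\hat\rho(\pi(g),\pi(j)).
\]
These numbers sum to $2\hval(\pi)$. Hence some heavy item $g$ with $\pi(g)\in B$ satisfies
\[
 C(g)\leq\frac{2}{H-h}\,\hval(\pi)=\frac\delta h\,\hval(\pi).
\]
Let $\pi'$ arise from $\pi$ by exchanging the positions of $i$ and $g$.

The pairs containing $g$ contribute $C(g)$ before the exchange. They contribute at least $\deg(g)\ell_t$ afterwards, because $\hat\rho(p_t,v)\geq\ell_t$ for all $v\neq p_t$. Next consider a pair $\{i,j\}$ with $j\neq g$. If $\pi(j)=p_s$ with $s<t$, then its rounded distance is $\ell_s$ both before and after the exchange. Otherwise its rounded distance was $\ell_t$, so it decreases by at most $\ell_t$. No other pair changes. Since $\deg(g)\geq\deg(i)$, we obtain
\[
 \hval(\pi')\geq\hval(\pi)-C(g)+\deg(g)\ell_t-\deg(i)\ell_t\geq\Big(1-\frac\delta h\Big)\hval(\pi).
\]
Start from an optimal assignment and repeat this step. After at most $h$ steps all outliers carry heavy items, and the rounded value is at least $(1-\delta/h)^h\opt\geq(1-\delta)\opt$.
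\end{proof}

\subsection{The algorithm}

The algorithm tries every sequence $(i_1,\dots,i_h)$ of distinct heavy items as a guess for the items that $\pi^\circ$ places on $p_1,\dots,p_h$. For each guess it performs the following three steps. It returns the best assignment found.

\subsubsection*{Relaxing the main cluster}

Let $U:=I\setminus\{i_1,\dots,i_h\}$, so that $|U|=|B|$. We solve the following linear program. Its variables are a vector $x_i$ supported on $B$ for each $i\in U$, and a number $y_{ij}$ for each pair in $U$.
\begin{align*}
 \text{maximize}\quad&\sum_{\{i,j\}\in\binom U2}w_{ij}\,y_{ij}\\
 \text{subject to}\quad
 &y_{ij}\leq\tfrac12\big(\rho(x_i,z)+\rho(x_j,z)\big)&&\text{for }\{i,j\}\in\tbinom U2,\ z\in X,\\
 &y_{ij}\leq\alpha\ell_h&&\text{for }\{i,j\}\in\tbinom U2,\\
 &\textstyle\sum_{u\in B}x_i(u)=1,\quad x_i\geq0&&\text{for }i\in U,\\
 &\textstyle\sum_{i\in U}x_i(u)=1&&\text{for }u\in B.
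\end{align*}
Fix an optimal solution, and define
\[
 \lambda(i,j):=\min\Big\{\alpha\ell_h,\ \st\big(\tfrac12(x_i+x_j)\big)\Big\}
\]
for all pairs in $U$, including those of weight zero. The optimal value of the program equals $\sum_{\{i,j\}\in\binom U2}w_{ij}\lambda(i,j)$.

\subsubsection*{Forming the slots}

Let $\{i_{h+1},i_{h+2}\}$ be a pair in $U$ that maximizes $\lambda$. Let $\{i_{h+3},i_{h+4}\}$ maximize $\lambda$ among the remaining items, and so on. The weights play no role in this choice. If $n$ is odd, one item $i_n$ is left over.

The slots are the indices $1,\dots,n$. Slot $t$ receives a distribution $\mu_t$ and a number $r_t$ as follows.
\begin{itemize}
 \item If $t\leq h$, then $\mu_t$ is uniform on the outlier pair containing $p_t$, and $r_t:=\alpha\ell_t$.
 \item If $t>h$ and $i_t$ belongs to the chosen pair $\{a,b\}$, then $\mu_t:=\frac12(x_a+x_b)$ and $r_t:=\lambda(a,b)$.
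 \item If $i_n$ is left over, then $\mu_n:=x_{i_n}$ and $r_n:=0$.
\end{itemize}
The two greedy choices, the bound $\lambda\leq\alpha\ell_h$ and inequality~\eqref{eq:pair} give
\begin{equation}\label{eq:slots}
 r_1\geq\dots\geq r_n\geq0\qquad\text{and}\qquad\st(\mu_t)\geq r_t\quad\text{for all }t.
\end{equation}
Averaging within pairs preserves sums, so $\sum_{t>h}\mu_t(u)=1$ for every $u\in B$.

For $t<t'$, we say that $i_t$ \emph{owns} the pair $\{i_t,i_{t'}\}$. Let $c(i)$ be the total weight of the pairs owned by item $i$. Ownership is fixed from now on. Sort all items as $j_1,\dots,j_n$ with $c(j_1)\geq\dots\geq c(j_n)$, and give slot $t$ to item $j_t$. The guessed items need not keep the first $h$ slots.

\subsubsection*{Rounding the cluster}

Partition $\{h+1,\dots,n\}$ into intervals, called \emph{blocks}, each with between $m$ and $2m$ elements. This is possible since $n\geq h+m$. For a block $J$, let $\nu_J:=\frac1{|J|}\sum_{s\in J}\mu_s$. Put $\nu_t:=\nu_J$ for $t\in J$, and $\nu_t:=\mu_t$ for $t\leq h$. Consider the following random experiment, in which all choices are independent.
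\begin{enumerate}
 \item For each odd $t<h$, place slots $t$ and $t+1$ on $p_t$ and $p_{t+1}$ in random order.
 \item Each point $u\in B$ picks one block, choosing $J$ with probability $|J|\,\nu_J(u)$. These probabilities sum to one. Let $n_J$ be the number of points that pick $J$, and let $M_J:=\max\{|J|,n_J\}$.
 \item For each block $J$, take its slots and the points that picked it. Add dummies to the smaller side, so that both sides have $M_J$ elements, and draw a uniformly random bijection between them. A real slot that is matched to a real point is placed on that point.
\end{enumerate}
Each item goes where its slot is placed. This is a partial assignment, and we let $Z$ be its value, summed over the pairs in which both items are placed. Any completion to a full assignment has value at least $Z$.

The algorithm does not draw an outcome at random. It computes one with the next lemma, proved in Appendix~\ref{s:proofs}, and completes it arbitrarily.

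\begin{lemma}\label{lem:derand}
An outcome of the experiment with $Z\geq\E[Z]$ can be computed in deterministic polynomial time.
\end{lemma}

\subsection{Analysis}

Write $c_t:=c(j_t)$ and $S:=\sum_{t=1}^nc_tr_t$. We first compare $S$ with the optimum. Then we show that forming the blocks and sampling from them each lose at most a factor $1-\delta$.

\begin{lemma}\label{lem:certificate}
For the guess with $\pi^\circ(i_t)=p_t$ for all $t\leq h$, we have $S\geq\alpha\cdot\hval(\pi^\circ)$.
\end{lemma}

\begin{proof}
For this guess, $\pi^\circ$ maps $U$ onto $B$. The vectors $\one_{\pi^\circ(i)}$ and the numbers $\alpha\rho(\pi^\circ(i),\pi^\circ(j))$ form a feasible solution of the linear program, by~\eqref{eq:triangle} and~\eqref{eq:diameter}. As $\hat\rho=\rho$ on $B$, it follows that
\begin{equation}\label{eq:LP}
 \sum_{\{i,j\}\in\binom U2}w_{ij}\lambda(i,j)\geq\alpha\sum_{\{i,j\}\in\binom U2}w_{ij}\,\hat\rho(\pi^\circ(i),\pi^\circ(j)).
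\end{equation}
Let $t<t'$. If $t\leq h$, then $r_t=\alpha\ell_t=\alpha\hat\rho(\pi^\circ(i_t),\pi^\circ(i_{t'}))$. If $t>h$, then both $i_t$ and $i_{t'}$ were available when the pair containing $i_t$ was chosen, so $r_t\geq\lambda(i_t,i_{t'})$. Combining these two cases with~\eqref{eq:LP} gives
\[
 \sum_{t=1}^nc(i_t)\,r_t=\sum_{t<t'}w_{i_ti_{t'}}\,r_t\geq\alpha\cdot\hval(\pi^\circ).
\]
The sequence $(r_t)$ is nonincreasing, and $(c_t)$ is the nonincreasing rearrangement of $(c(i_t))$. By the rearrangement inequality, $S$ is at least the left-hand side.
\end{proof}

\begin{lemma}\label{lem:blocks}
We have $\sum_{t<t'}w_{j_tj_{t'}}\,\rho(\nu_t,\nu_{t'})\geq(1-\delta)S$.
\end{lemma}

\begin{proof}
For each pair of items, apply~\eqref{eq:oblivious} with the distribution of the item that owns the pair. This gives
\[
 \sum_{t<t'}w_{j_tj_{t'}}\,\rho(\nu_t,\nu_{t'})\geq\sum_{t=1}^nc_t\,\st(\nu_t).
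\]
Set $c_t=r_t=0$ for $t>n$. If $t$ lies in a block $J$, then every $s\in J$ satisfies $s\leq t+2m$. Concavity of $\st$ and~\eqref{eq:slots} therefore imply $\st(\nu_t)\geq\min_{s\in J}r_s\geq r_{t+2m}$. Since also $c_t\geq c_{t+2m}$,
\[
 \sum_{t=1}^nc_t\,\st(\nu_t)\geq\sum_{t\leq h}c_tr_t+\sum_{t>h}c_{t+2m}r_{t+2m}=S-\sum_{t=h+1}^{h+2m}c_tr_t.
\]
The sequence $(c_tr_t)$ is nonnegative and nonincreasing. Hence each term after the $h$ outlier slots is at most $S/h$, and the last sum is at most $2mS/h=\delta S$.
\end{proof}

\begin{lemma}\label{lem:sampling}
Let $t\neq t'$ be slots and let $u\neq v$ be points. The probability that $t$ is placed on $u$ and $t'$ is placed on $v$ is at least $(1-\delta)\,\nu_t(u)\,\nu_{t'}(v)$.
\end{lemma}

\begin{proof}
We may assume $\nu_t(u)\nu_{t'}(v)>0$. Fix a block $J$, and let $Y$ count the points of $B\setminus\{u,v\}$ that pick $J$. This is a sum of independent indicators with $\E[Y]\leq|J|$, so its variance is at most $|J|$. Whatever $u$ and $v$ do, we have $M_J\leq|J|+2+|Y-\E[Y]|$. Hence, for any event $A$ of positive probability that depends only on the choices of $u$ and $v$,
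\begin{equation}\label{eq:load}
 \E[M_J\mid A]\leq|J|+2+\sqrt{|J|}\leq|J|\Big(1+\frac2{\sqrt m}\Big)=|J|\Big(1+\frac\delta2\Big).
\end{equation}
Here we used $|J|\geq m\geq4$.

Suppose first that $t\in J$ and $t'\in J'$ for blocks $J,J'$, possibly equal. Let $A$ be the event that $u$ picks $J$ and $v$ picks $J'$. It has probability $|J||J'|\nu_t(u)\nu_{t'}(v)$. Given $A$ and the choices of all other points, the two placements occur with probability $1/(M_JM_{J'})$ if $J\neq J'$, and with probability $1/(M_J(M_J-1))\geq1/M_J^2$ if $J=J'$. The function $(a,b)\mapsto1/(ab)$ is convex for $a,b>0$. By Jensen's inequality and~\eqref{eq:load}, the probability in question is at least
\[
 \frac{|J||J'|\,\nu_t(u)\nu_{t'}(v)}{\E[M_J\mid A]\cdot\E[M_{J'}\mid A]}
 \geq\frac{\nu_t(u)\nu_{t'}(v)}{(1+\delta/2)^2}
 \geq(1-\delta)\,\nu_t(u)\nu_{t'}(v).
\]

Suppose next that exactly one slot lies in a block, say $t\leq h$ and $t'\in J$. Then the two placements are independent, and the first has probability $\nu_t(u)$. If $A$ is the event that $v$ picks $J$, the second has probability $|J|\nu_{t'}(v)\,\E[1/M_J\mid A]\geq\nu_{t'}(v)/(1+\delta/2)$.

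Finally, if $t,t'\leq h$, then $\nu_t(u)\nu_{t'}(v)=1/4$. The probability is $1/4$ if the slots belong to different outlier pairs, and $1/2$ if they belong to the same one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the guess from Lemma~\ref{lem:certificate}, which the algorithm tries by Theorem~\ref{thm:structure}. The terms with $u=v$ contribute nothing to $\rho(\nu_t,\nu_{t'})$. Therefore
\begin{align*}
 \E[Z]&\geq(1-\delta)\sum_{t<t'}w_{j_tj_{t'}}\,\rho(\nu_t,\nu_{t'})&&\text{(by Lemma~\ref{lem:sampling})}\\
 &\geq(1-\delta)^2S&&\text{(by Lemma~\ref{lem:blocks})}\\
 &\geq(1-\delta)^3\alpha\cdot\opt&&\text{(by Lemma~\ref{lem:certificate} and Theorem~\ref{thm:structure})}\\
 &\geq(1-\epsilon)\alpha\cdot\opt.
\end{align*}
By Lemma~\ref{lem:derand}, the algorithm finds an assignment of at least this value. There are at most $H^h=2^{O(\epsilon^{-3}\log(1/\epsilon))}$ guesses. Each takes time polynomial in the input size, with an exponent independent of $\epsilon$.
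\end{proof}

\begin{remark}
The following example shows why we pair the rows before sampling. Take $q=1$ and the shortest path metric of a large balanced complete bipartite graph. Let $x$ and $y$ be uniform on its two sides. Then $\st(\frac12(x+y))$ is close to $3/2$, whereas $\rho(x,y)=1$. Sampling two items from their own rows can thus lose a third of the star value of their average.
\end{remark}

\section{Hardness results}\label{s:hard}

We now show that the constant in Theorem~\ref{thm:main} cannot be increased.

\begin{theorem}\label{thm:hard}
For all fixed $q\geq1$ and $\epsilon>0$, it is NP-hard to approximate metric Max-QAP with ratio $2^{-q}+\epsilon$. This holds even if all weights are in $\{0,1\}$ and all distances between distinct points are in $\{1,2\}$.
\end{theorem}

A \emph{label cover} instance consists of a simple bipartite graph with edge set $E$ and no isolated vertices, a label set $[L]=\{1,\dots,L\}$, and a set of allowed label pairs for each edge. A labeling of the vertices \emph{satisfies} an edge if it gives the endpoints an allowed pair. The next statement is the standard consequence of the PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}, applied to 3SAT with bounded occurrences as in~\cite{Fei}.

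\begin{theorem}[\cite{ALMSS,Fei,Raz}]\label{thm:LC}
For every $\gamma>0$ there are constants $L$ and $D$ with the following property. For label cover instances with $L$ labels and maximum degree at most $D$, it is NP-hard to distinguish whether some labeling satisfies all edges or every labeling satisfies at most $\gamma|E|$ edges.
\end{theorem}

As in~\cite{MMS}, we replace each vertex $a$ by a \emph{cloud} $C_a$ of $N$ items and each edge by a random-looking bipartite graph between two clouds. Because the degree is bounded, very small clouds suffice. This lets us find the bipartite graphs deterministically.

For an edge $e=ab$, let $V_e:=C_a\cup C_b$. Let $K_e$ be the set of the $N^2$ unordered pairs with one item in each of these two clouds. For a map $\sigma:V_e\to[L]$, let $S_e(\sigma)\subseteq K_e$ consist of the pairs whose labels are allowed for $e$. A \emph{local map} from $e$ to $e'$ is a partial map $\phi$ from $V_e$ to $V_{e'}$ under which every item has at most $L$ preimages. The case $e=e'$ is included. The set of pairs \emph{moved} by $\phi$ is
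\[
 P(\phi):=\{\kappa\in K_e:\ \phi\text{ is defined on both items of }\kappa,\ \ \phi(\kappa)\in K_{e'},\ \ \phi(\kappa)\neq\kappa\}.
\]
The following lemma is proved in Appendix~\ref{s:proofs}.

\begin{lemma}\label{lem:gadgets}
Fix $L$ and rational numbers $\gamma,\eta\in(0,1)$. In deterministic polynomial time, one can compute a cloud size $N\geq\gamma^{-2}$ with $N=O(\sqrt{\log(2|E|)})$, and sets $G_e\subseteq K_e$, such that the following hold for all $e,e'\in E$.
\begin{enumerate}
 \item[(a)] $|G_e|\geq(\gamma-\eta)N^2$.
 \item[(b)] $|G_e\cap S_e(\sigma)|\leq\gamma|S_e(\sigma)|+\eta N^2$ for every $\sigma:V_e\to[L]$.
 \item[(c)] $|\{\kappa\in P(\phi)\cap G_e:\phi(\kappa)\in G_{e'}\}|\leq\gamma^2|P(\phi)|+\eta N^2$ for every local map $\phi$ from $e$ to $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose a positive rational $\gamma<\min\{1/2,\epsilon/16\}$, and take an instance from Theorem~\ref{thm:LC}. Put $\theta:=\gamma^2/D$ and $\eta:=\gamma^2\theta^2$, and apply Lemma~\ref{lem:gadgets}.

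Let $V$ be the union of the clouds. A pair of items in $V$ has weight one if it belongs to some $G_e$, and weight zero otherwise. By~(a), the total weight $T$ satisfies
\begin{equation}\label{eq:total}
 T\geq\tfrac12\gamma|E|N^2.
\end{equation}
The set of points is $X:=V\times[L]$. Two distinct points $(i,s)$ and $(j,s')$ are at distance two if $\{i,j\}\in G_e$ for some $e$ and the labels $s$ for $i$ and $s'$ for $j$ are allowed for $e$. Otherwise they are at distance one. This is a metric. We add items with zero weights until there are $|X|$ items.

Given an assignment, call a pair of weight one \emph{long} if its items are at distance two. The value of the assignment is $T$ plus $2^q-1$ times the number of long pairs.

Suppose that some labeling satisfies all edges. Place each item $i\in C_a$ on the point $(i,s)$, where $s$ is the label of $a$. Then all $T$ pairs are long, so $\opt=2^qT$.

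Suppose now that every labeling satisfies at most $\gamma|E|$ edges. Let $\pi$ be any assignment, and write $\pi(i)=(\phi(i),\sigma(i))$ for $i\in V$. Since $\pi$ is injective, every item has at most $L$ preimages under $\phi$. If $\kappa\in G_e$ is long, then $\phi(\kappa)\in G_{e'}$ for some $e'$. We count three kinds of long pairs.

\emph{Both items are fixed by $\phi$.} Such a pair lies in $G_e\cap S_e(\sigma)$, where $\sigma$ is restricted to $V_e$. Label each vertex $a$ by $\sigma(i)$ for an independent, uniformly random $i\in C_a$. The expected number of satisfied edges is $\sum_e|S_e(\sigma)|/N^2$, so this number is at most $\gamma|E|$. By~(b), there are at most $(\gamma^2+\eta)|E|N^2\leq2\gamma^2|E|N^2$ pairs of this kind.

\emph{The two items are exchanged by $\phi$.} Within each $K_e$, these pairs form a matching. So there are at most $|E|N\leq\gamma^2|E|N^2$ of them.

\emph{The pair satisfies $\phi(\kappa)\neq\kappa$.} Fix $e$, and call a cloud \emph{popular} if $\phi$ maps at least $\theta N$ items of $V_e$ into it. There are at most $2/\theta$ popular clouds.

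First count the long pairs $\{i,j\}\in G_e$ for which $\phi(j)$ lies in an unpopular cloud. There are $2N$ choices for $i$. The cloud of $\phi(j)$ must be one of the at most $D$ neighbors of the cloud of $\phi(i)$, which leaves at most $D\theta N$ choices for $j$. This gives at most $2D\theta N^2=2\gamma^2N^2$ pairs.

For the remaining pairs, the edge $e'$ joins two popular clouds. There are at most $2/\theta^2$ such edges. For each of them, the restriction $\phi_{e'}$ of $\phi$ to $V_e\cap\phi^{-1}(V_{e'})$ is a local map from $e$ to $e'$. The sets $P(\phi_{e'})$ are disjoint subsets of $K_e$, because the sets $K_{e'}$ are disjoint. Summing~(c) over these edges bounds the number of remaining pairs by $\gamma^2N^2+2\eta N^2/\theta^2=3\gamma^2N^2$. Over all $e$, the third kind therefore has at most $5\gamma^2|E|N^2$ pairs.

In total there are at most $8\gamma^2|E|N^2$ long pairs. By~\eqref{eq:total}, this is at most $16\gamma T<\epsilon T$. In the satisfiable case, an algorithm with ratio $2^{-q}+\epsilon$ returns an assignment of value at least $T+2^q\epsilon T$, which has at least $\epsilon T$ long pairs. Counting the long pairs in its output thus distinguishes the two cases.
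\end{proof}

\appendix
\section{Deferred proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:derand}]
We use the method of conditional expectations. We first fix the orders of the outlier pairs, then the block picked by each point, and finally the partner of each real slot in the bijections. Every decision has at most $n$ options, and we take one that maximizes the conditional expectation of $Z$. This expectation never decreases, so it suffices to compute it in polynomial time. It equals
\[
 \sum_{t<t'}\ \sum_{u\neq v}w_{j_tj_{t'}}\,\rho(u,v)\cdot\Pr[\,t\text{ is placed on }u\text{ and }t'\text{ on }v\mid\text{decisions so far}\,].
\]

Suppose that no part of a bijection has been fixed, and let $t\in J$ and $t'\in J'$. The choices of the points are still independent, with some of them now constant. The required probability is the probability that $u$ picks $J$ and $v$ picks $J'$, multiplied by the conditional expectation of $1/(M_JM_{J'})$, or of $1/(M_J(M_J-1))$ if $J=J'$. This expectation is determined by the conditional distribution of $(n_J,n_{J'})$. That distribution is a table with at most $(n+1)^2$ entries, and we compute it by adding the points one at a time. Outlier slots are independent of the blocks, and their probabilities are explicit. If only one of the two slots lies in a block $J$, we use the same computation with $1/M_J$.

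Once all points have picked their blocks, the unfixed part of each bijection is uniform on the unmatched elements, independently across blocks. The required probabilities are then explicit. All numbers in these computations are rationals of polynomial length.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadgets}]
For each $e$, put each pair of $K_e$ into $G_e$ independently with probability $\gamma$. The left-hand sides of (a), (b) and (c) have expectations $\gamma N^2$, $\gamma|S_e(\sigma)|$ and $\gamma^2|P(\phi)|$, respectively. For~(c), this uses that $\kappa$ and $\phi(\kappa)$ are different pairs.

Each left-hand side depends on at most $2N^2$ of the random choices. Changing one choice changes it by at most $1+L^2$, since a pair is the image of at most $L^2$ pairs under a local map. McDiarmid's inequality~\cite{McD} states that a function of $r$ independent variables, each of which can change it by at most $b$, exceeds its mean by $\tau$ with probability at most $\exp(-2\tau^2/(rb^2))$. The same bound holds for the lower tail. Hence each condition fails with probability at most
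\[
 \exp\big(-\eta^2N^2/(1+L^2)^2\big).
\]
The number of conditions is at most
\[
 |E|\,(1+L^{2N})+|E|^2(2N+1)^{2N}\leq|E|^2\exp\big(O(N\log N)\big).
\]
Take $N:=\lceil C\sqrt{\log(2|E|)}\rceil$, where $C$ is a sufficiently large constant depending on $L$, $\gamma$ and $\eta$. Then $N\geq\gamma^{-2}$, the number of conditions is polynomial in $|E|$, and the expected number of failed conditions is less than one.

Now fix the random choices one at a time, keeping the conditional expected number of failed conditions below one. The conditional probability that a given condition fails can be computed by listing the outcomes of the choices on which it depends. There are at most $2^{2N^2}$ such outcomes, which is polynomial in $|E|$. When all choices are fixed, no condition fails.
\end{proof}

\end{document}
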